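\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Enhance synchronizability via age-based coupling of bounded asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how well a growing scale-free network can synchronize when the two coupling strengths on each link differ at most by a factor $e^{\alpha}$. We give an age-based coupling with real spectrum whose eigenratio obeys $R\le\coth^2[(\alpha-\ln17)/4]$ on large Barab\'asi-Albert networks with $m\ge3$ links per new node. Thus $R$ approaches 1 uniformly in the network size, and no coupling improves on the rate $e^{-\alpha/2}$. Among reversible couplings and for large $\alpha$, the bound is optimal up to the shift $\ln17$, and for large $m$ the exact optimum is $\coth^2(\alpha/4)$. A size-independent bound also holds for $m=2$ and is impossible for $m=1$.
\end{abstract}

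\maketitle

How the structure of a network shapes the dynamics on it is a central question of network science \cite{Newman,Boccaletti}, and synchronization is one of the few cases where the answer is quantitative. For identical oscillators, the stability of the synchronized state is governed by the eigenratio $R$ of the coupling matrix, whose best possible value is 1 \cite{Pecora98,Pecora02}. Scale-free networks with uniform couplings have a large eigenratio \cite{Nishikawa03}. Much work has therefore gone into lowering it by making the couplings asymmetric \cite{Motter05,Hwang05,Chavez05,Wang07,Lu07}.

Motter, Zhou and Kurths normalized the total input of each node \cite{Motter05}, and Hwang \emph{et al.} let older nodes drive younger ones \cite{Hwang05}. Lu, Zhao, Zhou and Wang \cite{Lu07} weighted the inputs exponentially in age. They proved that the spectrum stays real, and argued that $R\to1$ when the age bias becomes infinite on a fixed network. Nishikawa and Motter showed that a spanning tree of one-way links has $R=1$ exactly \cite{Nishikawa06}. Later work treats the sensitivity of such optimal networks to perturbations \cite{Nishikawa17} and the length of their transients \cite{Fish17,Dieci26}. On scale-free networks these gains rely on extreme asymmetry. In Refs.~\cite{Motter05,Lu07} the two strengths on a link differ by a factor comparable to the degree ratio of its ends, which diverges at the hubs. In the trees of Ref.~\cite{Nishikawa06} the factor is infinite. If every link acts back on its driver with a fixed relative strength, these results do not say whether $R$ can stay near 1, or even bounded, as the network grows.

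In this report we prove that it can, and we find how much asymmetry is needed. The idea is that each node follows an older neighbor, but no node, not even a hub, accepts more than a fixed number of followers. We also show that the rule of Ref.~\cite{Lu07}, as defined there, has $R\ge1+1/m$ for every value of its parameter, where $m$ is the number of links per new node.

Consider $N$ identical oscillators obeying
\begin{equation}
\dot{\mathbf{x}}^i=\mathbf{F}(\mathbf{x}^i)-\sigma\sum_{j=1}^NG_{ij}\mathbf{H}(\mathbf{x}^j).
\end{equation}
Nodes are labeled by arrival time, so node 1 is the oldest, and $k_i$ is the degree of $i$. By a \emph{coupling} we mean a matrix $G$ with zero row sums and a simple eigenvalue $\lambda_0=0$, whose off-diagonal elements are nonpositive and vanish between unlinked nodes. A link may be left unused. If the other eigenvalues are real, $0<\lambda_1\le\dots\le\lambda_{N-1}$, then $R=\lambda_{N-1}/\lambda_1$. For a complex spectrum, $R$ denotes the same ratio of the real parts \cite{Hwang05}.

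We say that $G$ has \emph{asymmetry at most $\alpha$} if
\begin{equation}
|G_{ij}|\le e^{\alpha}|G_{ji}|\qquad\mbox{for all } i\ne j .
\end{equation}
We call $G$ \emph{reversible} if $\pi_iG_{ij}=\pi_jG_{ji}$ for some $\pi_i>0$ with $\sum_i\pi_i=1$. Such a coupling is similar to the symmetric matrix
\begin{equation}
Q_{ij}=\sqrt{\pi_i/\pi_j}\,G_{ij},
\end{equation}
whose unit null vector is $\phi_i=\sqrt{\pi_i}$. This is the mechanism that makes the spectrum real in Refs.~\cite{Motter05,Lu07}.

Our coupling is built on a rooted spanning tree. Each node $i$ other than the root has a parent $p(i)$ among its neighbors, and each node $i$ has $d_i\le b$ children. We set
\begin{equation}\label{eq:G}
G_{ij}=\left\{
\begin{array}{cl}
-1&\mbox{for } j=p(i),\\
-e^{-\alpha}&\mbox{for } i=p(j),\\
0&\mbox{for all other } j\ne i,
\end{array}\right.
\end{equation}
and fix the diagonal by the zero row sums. The asymmetry is $\alpha$. Up to sign, $G$ generates a biased random walk on the tree \cite{Lyons90}, and at $\alpha=\infty$ it is the one-way tree of Ref.~\cite{Nishikawa06}.

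For $\alpha>\ln b$, all eigenvalues of this coupling are nonnegative reals and
\begin{equation}\label{eq:tree}
R\le\coth^2\frac{\alpha-\ln b}{4},
\end{equation}
whatever the size of the tree. To prove this, let $h_i$ be the depth of node $i$. Then $G$ is reversible with $\pi_i\propto e^{-\alpha h_i}$, and
\begin{equation}
Q=B^TB,\qquad B=B_0-e^{-\alpha/2}B_1 .
\end{equation}
Here $B_0$ and $B_1$ have one row for each non-root node $i$, with a single entry 1 in column $i$ and in column $p(i)$, respectively. The matrix $B_0B_0^T$ is the identity, and $B_1^TB_1=\mathrm{diag}(d_i)$ gives $\|B_1\|\le\sqrt b$. Hence the $N-1$ singular values of $B$ lie within $\sqrt{be^{-\alpha}}$ of 1. Their squares are $\lambda_1,\dots,\lambda_{N-1}$, and Eq.~(\ref{eq:tree}) follows.

Our main result is that $b$ need not grow with $N$ in Barab\'asi-Albert (BA) networks \cite{BA}, although the hubs have degree of order $\sqrt N$. \emph{For every $m\ge3$, with probability one, all sufficiently large networks of the growth process have a spanning tree with $b\le17$. In this tree the parent is older than the child, apart from a number of exceptions that does not depend on $N$. Consequently, for all $\alpha>\ln17$,}
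\begin{equation}\label{eq:main}
R\le\coth^2\frac{\alpha-\ln17}{4}=1+O(e^{-\alpha/2}).
\end{equation}
For instance, $\alpha=12$ gives $R<1.05$ however large the network becomes. This covers the case $\langle k\rangle=6$ studied in Ref.~\cite{Lu07}.

We use the standard precise form of the BA model, due to Bollob\'as and Riordan \cite{BR04}. Its self-loops are ignored in the coupling, and its repeated links are merged. They showed that the model can be generated as follows (we write their uniform order statistics as sums of exponentials). Let $\Gamma_n$ be the partial sums of independent exponential variables of mean $1/m$, and put
\begin{equation}
W_j=\sqrt{\Gamma_{mj}},\qquad w_j=W_j-W_{j-1},
\end{equation}
with $W_0=0$. The links of node $i$ are numbered $n=m(i-1)+1,\dots,mi$. Link $n$ picks an independent uniform point of $[0,\sqrt{\Gamma_n}]$ and goes to the node $j$ whose interval $(W_{j-1},W_j]$ contains that point. We call $j$ a \emph{choice} of $i$, and call the choice \emph{void} if $j=i$. Given $\Gamma$, all choices are independent. A choice of $i$ equals $j<i$ with probability between $w_j/W_i$ and $w_j/W_{i-1}$, and is void with probability at most $w_i/W_{i-1}$. The variables $X_j=W_j^2-W_{j-1}^2$ are independent gamma variables with mean 1 and second moment $\mu=1+1/m$. In particular $W_j^2/j\to1$ almost surely.

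The first step is to bound the largest total weight $M_s$ of any $s$ nodes of the infinite process. Almost surely,
\begin{equation}\label{eq:M}
\limsup_{s\to\infty}M_s^2/s\le\mu .
\end{equation}
(A related bound on total degrees, with an extra logarithm, is given in Ref.~\cite{Frieze19}.) Since $w_j=X_j/(W_j+W_{j-1})$ is asymptotic to $v_j=X_j/(2\sqrt j)$, it is enough to prove this for the weights $v_j$. For any $\theta>0$, the sum of any $s$ of them is at most $s\theta+Z$, where $Z=\sum_j(v_j-\theta)_+$. We have
\begin{equation}
\mathbb{E}Z\le\mathbb{E}\int_0^\infty\Big(\frac{X_1}{2\sqrt x}-\theta\Big)_+dx=\frac{\mu}{4\theta}.
\end{equation}
Take $\theta=\frac12\sqrt{\mu/s}$, so that $s\theta+\mathbb{E}Z\le\sqrt{\mu s}$. By independence,
\begin{equation}
\mathrm{Var}\,Z\le\mathbb{E}\sum_{j<X_1^2/(4\theta^2)}\frac{X_1^2}{4j}=O(\ln s).
\end{equation}
Chebyshev's inequality shows that $Z>\mathbb{E}Z+\varepsilon\sqrt s$ has probability $O(s^{-1}\ln s)$, which is summable over perfect squares $s$. The Borel-Cantelli lemma and the monotonicity of $M_s$ give Eq.~(\ref{eq:M}).

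Now fix $\Gamma$, and take $n_0$ so large that $W_{i-1}^2\ge i/1.01$ for all $i>n_0$. For a given $s\ge1$, define
\begin{equation}
\kappa_s=1.01\,M_{s+1}^2/s,\qquad u_i=\min\{1,\kappa_ss/i\}.
\end{equation}
If $S$ is a set of $s$ nodes, a choice of $i>n_0$ is void or lies in $S$ with probability at most $\sqrt{u_i}$. We say that $i$ is \emph{trapped} by $S$ if this happens for all its choices. Also, $\sum_i(w_i/W_{i-1})^2$ converges almost surely, because $\sum_iX_i^2/i^2$ does. So for $m\ge2$, with probability tending to 1 as $n_0\to\infty$, every $i>n_0$ has a non-void choice. We assume this from now on.

The second step is to assign each node $n_0<i\le N$ to one of its non-void choices, so that no node receives more than $c$ nodes. We argue as in the proof of Hall's theorem \cite{Hall35}. Take a largest partial assignment, and suppose that it misses a node $i_0$. Let $S$ be the smallest set that contains the non-void choices of $i_0$ and those of every node assigned to a member of $S$. Each member of $S$ has received exactly $c$ nodes, since otherwise a chain of reassignments would make room for $i_0$. Failure therefore produces a set $S$ of $s\ge1$ nodes and a set $U$ of $cs$ nodes trapped by $S$, with $c$ younger members of $U$ assigned to each $j\in S$.

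With at least three choices per node, a given pair $(S,U)$ of this kind occurs with probability at most $\prod_{i\in U}u_i^{3/2}$. Summing this freely over $S$ would cost a factor that grows with $N$. The age order removes that factor. Since $u_i\le u_j$ whenever $i$ is assigned to $j$, for $c\ge16$ we have
\begin{equation}
\prod_{i\in U}u_i^{3/2}\le\prod_{j\in S}u_j^{2}\prod_{i\in U}u_i^{11/8}.
\end{equation}
For $\gamma>1$, comparison with an integral gives $\sum_iu_i^\gamma\le\kappa_ss\gamma/(\gamma-1)$. Using $n!\ge(n/e)^n$, the probability $P_s$ that such a pair with $|S|=s$ exists anywhere in the infinite process satisfies
\begin{align}
P_s&\le\frac{1}{s!}\Big(\sum_ju_j^2\Big)^{s}\frac{1}{(cs)!}\Big(\sum_{i>n_0}u_i^{11/8}\Big)^{cs}\nonumber\\
&\le\Big[2e\kappa_s\Big(\frac{11e\kappa_s}{3c}\Big)^{c}\Big]^s .\label{eq:count}
\end{align}
Let $m\ge3$ and $c=16$. By Eq.~(\ref{eq:M}), $\kappa_s\le1.4$ for all large $s$, and then the square bracket is below $0.86$. For each fixed $s$, the first line tends to zero as $n_0\to\infty$. Dominated convergence gives $\sum_sP_s\to0$. Hence, almost surely, there is a finite $n_0$ for which the assignment exists for every $N$. We let $p(i)$ be the node to which $i$ is assigned.

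The last step joins the $n_0$ oldest nodes. A late node $l$ sends its first link to $j$ and its second to $j+1$ with probability at least $w_jw_{j+1}/W_l^2$. These events are independent, and their probabilities have a divergent sum over $l$. So for every $j<n_0$ there is almost surely such a node $l_j>n_0$, and these nodes are distinct. Once $N\ge\max_jl_j$, we reset $p(l_j)=j$ and put $p(j+1)=l_j$. No node gains more than one child. Following parents from any node, we first descend to one of the nodes $1,\dots,n_0$ and then pass through the $l_j$ to node 1. This is a spanning tree with $b\le17$ in which only the nodes $2,\dots,n_0$ have younger parents. Equation~(\ref{eq:main}) is proved.

The case $m=2$ is marginal, because the expected number of nodes trapped by a fixed set diverges logarithmically. A bounded $b$ is still possible if more of the age order is given up. \emph{For $m=2$ and every $\varepsilon>0$ there is a constant $b$ such that, for each large $N$, a tree obeying Eq.~(\ref{eq:tree}) with this $b$ exists with probability at least $1-\varepsilon$.}

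To prove this, we give most old nodes a third choice. Call $l$ a \emph{bridge} of $i$ if $i<l\le N$, $l-i$ is odd, the first link of $l$ goes to $i$, and the second goes to a node older than $i$. Take $n_0$ so large that also $w_iW_{i-1}\ge X_i/3$ and $W_i^2\le2i$ for $i>n_0$. Given $\Gamma$, such a node $i$ has no bridge with probability at most
\begin{equation}
\exp\Big(-w_iW_{i-1}\sum_lW_l^{-2}\Big)\le e^{-X_i\ell_i/12},
\end{equation}
where $l=i+1,i+3,\dots$ runs up to $N$ and $\ell_i=\ln[(N+1)/(i+1)]$. The mean of the right side is $(1+\ell_i/24)^{-2}$. The sum $\sum_{i\le N}i^{-1}(1+\ell_i/24)^{-2}$ is bounded uniformly in $N$, as one sees by grouping terms by the integer part of $\ell_i$. Hence $\Omega$, the sum of $1/i$ over the nodes $n_0<i\le N$ without a bridge, has a bounded mean. Also, $K=\sup_s\kappa_s$ is almost surely finite.

Consider the even nodes. Condition on $\Gamma$, on the first links of the odd nodes, and on which odd nodes are bridges. For an even node $i$ with a bridge, the second link of its oldest bridge serves as a third choice. It equals $j<i$ with probability $w_j/W_{i-1}$, and all choices of even nodes remain independent. So Eq.~(\ref{eq:count}) applies to the even nodes with a bridge, with $K$ in place of $\kappa_s$.

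The even nodes without a bridge are assigned separately, and for them we count the pairs $(S,U)$ differently. In this paragraph $\Omega$ is restricted to these nodes. The probabilities that they are trapped by a given $S$ sum to at most $K\Omega s$. Now rank all nodes by decreasing weight. The node of rank $r$ has weight at most $M_r/r$, so the probability that $i$ chooses it and is trapped is at most $2K\sqrt{s/r}/i$. For each member of $S$ of rank $r>s$, single out three of the nodes assigned to it. Summing over these three gives a factor of at most $f_r=(2K\Omega\sqrt{s/r})^3$. Put $f_r=1$ for $r\le s$, so that $\sum_rf_r\le(1+16K^3\Omega^3)s$. At least $(c-3)s$ further nodes are trapped. Therefore
\begin{align}
P_s&\le\frac{(\sum_rf_r)^s}{s!}\,\frac{(K\Omega s)^{(c-3)s}}{[(c-3)s]!}\nonumber\\
&\le\Big[e(1+16K^3\Omega^3)\Big(\frac{eK\Omega}{c-3}\Big)^{c-3}\Big]^s .\label{eq:count2}
\end{align}

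For fixed $K$ and $\Omega$, the sums of Eqs.~(\ref{eq:count}) and (\ref{eq:count2}) over $s\ge1$ tend to zero as $c\to\infty$. The odd nodes are treated in the same way. Since $K$ and $\Omega$ are bounded in probability, all four assignments exist with probability at least $1-\varepsilon/2$ for large $n_0$ and a constant $c=c(\varepsilon)$. Join each $i>n_0$ to the older node to which it is assigned, directly or through its bridge, and join the first $n_0$ nodes through the $l_j$, which are present with probability tending to 1. A node is a bridge of at most one node, so this connected spanning subgraph has degrees at most $4c+5$. Any spanning tree of it proves the claim.

We now show that the coupling (\ref{eq:G}) is close to the best possible. Fix $\alpha$ and $m$, and take any sequence of networks in which every node has at most $m$ older neighbors. \emph{All couplings of asymmetry at most $\alpha$ satisfy}
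\begin{equation}\label{eq:lowall}
\liminf_{N\to\infty}R\ge1+\frac{\sqrt{2/m}}{\cosh(\alpha/2)},
\end{equation}
\emph{and the reversible ones also satisfy}
\begin{equation}\label{eq:lowrev}
\liminf_{N\to\infty}R\ge\min\Big\{1+\frac1m,\ \coth^2\frac\alpha4\Big\}.
\end{equation}

For Eq.~(\ref{eq:lowall}), the asymmetry bound gives
\begin{equation}
G_{ij}G_{ji}\ge\frac{(G_{ij}+G_{ji})^2}{4\cosh^2(\alpha/2)}.
\end{equation}
There are at most $mN$ links, and the sum of $|G_{ij}+G_{ji}|$ over them is $\mathrm{tr}\,G$. Applying the Cauchy-Schwarz inequality to the diagonal and to the links, we find
\begin{equation}
\mathrm{tr}\,G^2\ge\frac{(\mathrm{tr}\,G)^2}{N}\Big[1+\frac{1}{2m\cosh^2(\alpha/2)}\Big].
\end{equation}
On the other hand, Kantorovich's inequality for the $N-1$ positive numbers $\mathrm{Re}\,\lambda_k$, whose sum is $\mathrm{tr}\,G$, gives
\begin{equation}
\mathrm{tr}\,G^2\le\sum_k(\mathrm{Re}\,\lambda_k)^2\le\frac{(R+1)^2}{4R}\,\frac{(\mathrm{tr}\,G)^2}{N-1}.
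\end{equation}
Since $(R+1)^2/(4R)\le1+(R-1)^2/4$, Eq.~(\ref{eq:lowall}) follows.

For Eq.~(\ref{eq:lowrev}), we first show that a small eigenratio forces $\pi$ to concentrate. For a node set $C$, let $\pi_C=\sum_{i\in C}\pi_i$ and $\Phi(C)=\sum_{i\in C,\,j\notin C}\pi_i|G_{ij}|$. The quadratic form of $Q$ at the restriction of $\phi$ to $C$ equals $\Phi(C)$, so
\begin{equation}\label{eq:cut}
\lambda_1\le\frac{\Phi(C)}{\pi_C(1-\pi_C)}\le\lambda_{N-1}.
\end{equation}
For a single node this gives $\lambda_1(1-\pi_i)\le G_{ii}\le\lambda_{N-1}$. Next we use the idea of Hoffman's coloring bound \cite{Hoffman70}. Coloring the nodes in order of arrival needs at most $m+1$ colors, so some set $J$ with no internal links has $\pi_J\ge1/(m+1)$. For this set $\Phi(J)=\sum_{i\in J}\pi_iG_{ii}$, and Eq.~(\ref{eq:cut}) yields
\begin{equation}\label{eq:hoff}
\min_iG_{ii}\le\frac{m}{m+1}\lambda_{N-1}.
\end{equation}
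Suppose that $R\le R_0=\coth^2(\beta/4)$, where $\beta>\alpha$ and $R_0<1+1/m$. Then the node $o$ with the largest $\pi_o$ has
\begin{equation}
\pi_o\ge\delta=1-\frac{mR_0}{m+1}>0 .
\end{equation}
Let $i$ be a node farthest from $o$ along the links in use, and let $r$ be its distance. Across a link in use, $\pi$ changes at most by a factor $e^\alpha$. Every node $j$ therefore has $\pi_j\ge\delta e^{-\alpha r}$, and $N\le e^{\alpha r}/\delta$.

We bound $r$ by the Chebyshev polynomial method known from diameter estimates \cite{Chung94}. The polynomial
\begin{equation}
f(x)=T_{r-1}\Big(\frac{R_0+1-2x/\lambda_1}{R_0-1}\Big)
\end{equation}
has $|f|\le1$ at all nonzero eigenvalues, and $f(0)=\cosh[(r-1)\beta/2]$. Thus $f(Q)-f(0)\phi\phi^T$ has norm at most 1. The degree of $f$ is less than $r$, so $f(Q)_{oi}=0$, and
\begin{equation}
1\ge f(0)\sqrt{\pi_o\pi_i}\ge\frac\delta2\,e^{[(\beta-\alpha)r-\beta]/2}.
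\end{equation}
This bounds $r$, and hence $N$, in terms of $\alpha$, $\beta$ and $m$. So $R>R_0$ for all large $N$, which proves Eq.~(\ref{eq:lowrev}).

Equations (\ref{eq:main}) and (\ref{eq:lowall}) show that $e^{-\alpha/2}$ is the true order of the best $R-1$ on large BA networks, even when complex spectra are allowed. More can be said about the infimum $R^*$ of $R$ over reversible couplings of asymmetry at most $\alpha$. If $m\ge3$ and $\sinh^2(\alpha/4)\ge m$, the minimum in Eq.~(\ref{eq:lowrev}) is its second entry. Then, almost surely for large $N$,
\begin{equation}
\coth^2\frac\alpha4-o(1)\le R^*\le\coth^2\frac{\alpha-\ln17}{4}.
\end{equation}
The two curves differ only by a shift of $\alpha$ by $\ln17<3$. Frieze \emph{et al.} \cite{Frieze19} proved that for $m\ge29500$ the same model has a Hamilton cycle with probability tending to 1. A Hamilton path is a spanning tree with $b=1$, although it ignores age. For such $m$ and $\sinh^2(\alpha/4)\ge m$, Eqs.~(\ref{eq:tree}) and (\ref{eq:lowrev}) therefore give the exact optimum,
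\begin{equation}
R^*\to\coth^2(\alpha/4)\quad\mbox{in probability.}
\end{equation}

The limit on the number of children is essential. Suppose that the links in use form a tree, and that node $v$ has degree $k$ in it. Every coupling of finite asymmetry on a tree is reversible. At least $k-1$ of the branches $C$ at $v$ have $\pi_C\le1/2$. If $j$ is the neighbor of $v$ in such a branch, Eq.~(\ref{eq:cut}) gives $\lambda_1\le2|G_{jv}|\le2e^\alpha|G_{vj}|$. Summing over these branches and using $G_{vv}\le\lambda_{N-1}$, we obtain
\begin{equation}
R\ge\tfrac12(k-1)e^{-\alpha}.
\end{equation}
If each node follows its oldest neighbor, or if one takes the breadth-first tree from node 1, then $k=k_1$ is of order $\sqrt N$. These trees have $R=1$ at $\alpha=\infty$, but their eigenratio diverges with $N$ at any finite $\alpha$. The same holds for every coupling of a BA tree ($m=1$). Bounded asymmetry is thus compatible with a bounded eigenratio exactly when $m\ge2$.

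We can now compare with the rule of Ref.~\cite{Lu07}, whose parameter we call $a$. It has $G_{ii}=1$ and $G_{ij}\propto-e^{-aj/N}$ for the neighbors $j$ of $i$, and it is reversible. Equation~(\ref{eq:hoff}) gives $\lambda_{N-1}\ge1+1/m$. Two unlinked nodes form an identity block of $Q$, so $\lambda_1\le1$. Hence $R\ge1+1/m$ for every $a$ unless the network is complete. In fact, if every node but the first has an older neighbor, then as $a\to\infty$ nodes 1 and 2 follow each other. The limiting matrix is block triangular with eigenvalues $0,1,\dots,1,2$, so $R\to2$. The value 1 stated in Ref.~\cite{Lu07} is obtained only if the first row of $G$ is set to zero. The nonzero spectrum is then that of $Q$ without its first row and column. Its largest eigenvalue is at least 1, and the restriction of $\phi$ has Rayleigh quotient $\pi_1/(1-\pi_1)$, so $R\ge1/\pi_1-1$. Here $\pi_i$ is proportional to the sum of $e^{-a(i+j)/N}$ over the neighbors $j$ of $i$, so $\pi_1\le e^{2|a|}k_1/\sum_ik_i$. The eigenratio of this variant therefore diverges with $N$ at every fixed $a$.

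The coupling (\ref{eq:G}) leaves some links unused. All of them can be switched on, weakly, with the spectrum still real and with an arbitrarily small change of $R$. First multiply both strengths on the link $\{i,p(i)\}$ by a factor $g_i>0$. The nonzero eigenvalues become those of $\mathrm{diag}(g_i)BB^T$. By the min-max principle they lie within fixed factors of the ordered $g_i$, so they are distinct when the $g_i$ are widely separated. The discriminant of the characteristic polynomial is thus a nonzero polynomial in the $g_i$, and we can pick $g_i$ arbitrarily close to 1 with a simple spectrum. Then add a small positive multiple of the Laplacian of the whole network. The asymmetry does not increase, and simple real eigenvalues stay real under a small real perturbation, although reversibility may be lost.

A small eigenratio does not by itself ensure fast convergence \cite{Nishikawa06,Lu07}, and the Hamilton path above has depth $N-1$. The age-ordered tree for $m\ge3$, in contrast, is shallow. Given $\Gamma$, a path $i_0>i_1>\dots>i_{n+1}$ is present with probability at most $\prod_{k=0}^{n}mw_{i_{k+1}}/W_{i_k-1}$. The sum over all such paths is at most $mN(m\Sigma)^n/n!$, where $\Sigma=\sum_{i=2}^Nw_i/W_{i-1}\sim\frac12\ln N$. For $n=\lceil3m\ln N\rceil$ and large $N$ this is at most $mN2^{-n}$, which is summable in $N$. So the depth is almost surely at most $3m\ln N+O(1)$. For the linear dynamics $\dot x=-Gx$, put $z_i=2^{-h_i}(x_i-x_{p(i)})$ and $z_1=0$. Then for $i\ne1$,
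\begin{align}
\dot z_i={}&-z_i+\tfrac12z_{p(i)}\nonumber\\
&+e^{-\alpha}\Big(2\sum_{p(j)=i}z_j-\sum_{p(j)=p(i)}z_j\Big).
\end{align}
When $e^\alpha\ge12b$, $\max_i|z_i|$ therefore decays at least as fast as $e^{-t/4}$. Bounded initial differences fall below any fixed tolerance in a time $O(\ln N)$, uniformly in $\alpha$. For this dynamics, bringing $R$ closer to 1 does not worsen the bound on the converging time.

In conclusion, a growing scale-free network can be brought arbitrarily close to the best synchronizability with an asymmetry that does not depend on its size. The parents can be found in polynomial time by the reassignment procedure above, though this needs more than the ages of a node's own neighbors. We have not optimized the constant 17. The exact optimum for small $m$, and the best constant for couplings that are not reversible, are not determined here.

\end{document}
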